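\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Zp}{\mathbb{Z}_{\geq 0}}
\newcommand*{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand*{\pset}{\mathcal{P}}
\newcommand*{\conv}{\mathrm{conv.hull}}

\title{A short proof of the Integer Carath\'eodory Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polyhedron $P$ is said to have the \emph{Integer Carath\'eodory Property} when, for all positive integers $k$, each integer vector in $kP$ is a sum of $k$ integer vectors from $P$ whose distinct terms are affinely independent. Gijswijt and Regts established this property for a class containing the (poly)matroid base polytopes and the polyhedra defined by totally unimodular matrices, and for all coordinate projections of its members. We give a short proof of their theorem, by showing that a polytope of fractional decompositions has an integer vertex.
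\end{abstract}

\section{Introduction}
Let $P\subseteq\R^n$ be a polyhedron. If for all positive integers $k$ each $w\in kP\cap\Z^n$ can be written as
\begin{equation}\label{eq:decomposition}
w=n_1x_1+\cdots+n_tx_t,\qquad n_1+\cdots+n_t=k,
\end{equation}
with $x_i\in P\cap\Z^n$ and positive integers $n_i$, then $P$ has the \emph{integer decomposition property}. If the $x_i$ can moreover be chosen affinely independent, then $P$ has the \emph{Integer Carath\'eodory Property} (ICP). In that case $t\leq\dim(P)+1$.

For polytopes of positive dimension with the integer decomposition property, the work of Cook, Fonlupt and Schrijver \cite{CFS} and of Seb\H o \cite{Sebo} gives $t\leq 2\dim(P)$. Bruns et al.\ \cite{Bruns} showed that $\dim(P)+1$ terms do not always suffice.

Gijswijt and Regts \cite{GR} introduced a class $\pset$ of polyhedra and proved that its members and their coordinate projections have the ICP. The class includes (poly)matroid base polytopes and polyhedra defined by totally unimodular matrices. Later, Backman and Liu \cite{BL} constructed regular unimodular triangulations of integer base polytopes. This is a stronger conclusion for a smaller class, and its proof uses generic height functions and a lattice argument. Vall\'ee \cite{Vallee} adapted their method to obtain dyadic triangulations of delta-matroid polytopes.

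In this paper we give a simpler proof of the theorem of Gijswijt and Regts, for all of $\pset$ and including projections. The earlier proofs build a decomposition or a simplex from two parts, and then have to verify that the parts are independent. We work instead with the polytope of all nonnegative \emph{real} weights in \eqref{eq:decomposition}. The support of each of its vertices is automatically affinely independent, so it is enough to find an integer vertex. This can be done one coordinate at a time, since the fibre of a linear map over a vertex is a face. The same observation takes care of projections.

Several ingredients are taken from Gijswijt and Regts \cite{GRnote,GR}: restricting to a unit cube, splitting along a coordinate, and dividing $w$ between the two sides at a vertex of an intersection of two polytopes. A coordinate split also underlies \cite{BL}, and the polytope of weights is a standard object in integer programming (see for instance \cite{Sturmfels}). Our contribution is to run the induction on the vertices of that polytope. As a result we do not need to prove the integer decomposition property first, or to show that $\pset$ is closed under taking faces. The arguments of \cite{GR} on minimal faces, their affine hulls, affine dependences between the two parts, and injectivity of the projection on a face also disappear.

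Section 2 contains the proof, which uses only elementary facts about polytopes. In Sections 3 and 4 we check, as in \cite{GR}, that the theorem applies to totally unimodular systems and to (poly)matroids.

\section{The ICP for the class $\pset$}
We write $x(i)$ for the $i$-th coordinate of a vector $x$. A \emph{box} is a set $\{x\in\R^n\mid c\leq x\leq d\}$, where $c$ and $d$ have entries in $\Z\cup\{-\infty,+\infty\}$. We call it \emph{small} if $c$ and $d$ are finite and $d(i)-c(i)\leq 1$ for all $i$. A polyhedron is \emph{integer} if each of its nonempty faces contains an integer point; for a polytope this means that all vertices are integer. It is \emph{box-integer} if its intersection with every box is integer.

Following \cite{GR}, a rational polyhedron $P\subseteq\R^n$ belongs to $\pset$ if
\begin{equation}\label{eq:class}
rP\cap(w-sP)\ \text{ is box-integer for all } r,s\in\Zp \text{ and } w\in\Z^n.
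\end{equation}
For $r=0$ or $s=0$ this is automatic, as the set is then contained in $\{0\}$ or $\{w\}$.

\begin{theorem}[Gijswijt and Regts]\label{main}
Let $P\subseteq\R^n$ be in $\pset$, and let $\pi:\R^n\to\R^m$ be the projection onto any $m$ of the coordinates. Then $\pi(P)$ has the ICP. In particular, taking $m=n$, so does $P$.
\end{theorem}

The proof needs two lemmas and the following fact about a polytope $\Lambda$ and a linear map $\varphi$:
\begin{equation}\label{eq:fibre}
\begin{array}{c}
\text{if $y$ is a vertex of $\varphi(\Lambda)$, then every vertex}\\
\text{of the fibre $\Lambda\cap\varphi^{-1}(y)$ is a vertex of $\Lambda$.}
\end{array}
\end{equation}
Indeed, if a linear function $h$ attains its maximum over $\varphi(\Lambda)$ only at $y$, then the fibre is the face of $\Lambda$ on which $h\circ\varphi$ is maximal.

The first lemma is known from \cite{GR}; here is a direct proof.

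\begin{lemma}\label{integer}
Let $P\in\pset$, let $k$ be a positive integer and let $B$ be a bounded box. Then $kP\cap B$ is an integer polytope.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of this rational polytope, and take a positive integer $N$ with $Nv\in\Z^n$. Then $v$ lies in the subset $kP\cap(Nv-(N-1)kP)\cap B$, and hence is a vertex of it. By \eqref{eq:class}, $v$ is integer.
\end{proof}

For a finite nonempty set $V\subseteq\Z^n$, $k\in\Zp$ and $w\in\R^n$, define the polytope of \emph{fractional decompositions}
\begin{equation}
\Lambda(V,k,w):=\Big\{\lambda\in\Rp^V\ \Big|\ \sum_{x\in V}\lambda(x)=k,\ \sum_{x\in V}\lambda(x)\,x=w\Big\}.
\end{equation}
It is nonempty exactly when $w\in k\,\conv(V)$.

\begin{lemma}\label{vertex}
Let $P\in\pset$, let $B$ be a small box with $V:=P\cap B\cap\Z^n$ nonempty, and let $k\in\Zp$ and $w\in\Z^n$. If $\Lambda:=\Lambda(V,k,w)$ is nonempty, then it has an integer vertex.
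\end{lemma}

\begin{proof}
We use induction on $|V|$. If $|V|=1$, then $\Lambda=\{k\}$. Otherwise some coordinate $j$ takes two values $q$ and $q+1$ on $V$. For $i=0,1$, put
\[
B_i:=\{x\in B\mid x(j)=q+i\},\qquad V_i:=V\cap B_i.
\]
The nonempty sets $V_0$ and $V_1$ partition $V$, and $\conv(V_i)=P\cap B_i$ by Lemma~\ref{integer}. Looking at coordinate $j$, we see that every $\lambda\in\Lambda$ gives total weight $r:=w(j)-qk$ to $V_1$ and total weight $s:=k-r$ to $V_0$. So $r,s\in\Zp$.

Let $\varphi(\lambda):=\sum_{x\in V_1}\lambda(x)\,x$. For any $y\in\R^n$, the fibre over $y$ is
\begin{equation}\label{eq:product}
\Lambda\cap\varphi^{-1}(y)=\Lambda(V_1,r,y)\times\Lambda(V_0,s,w-y).
\end{equation}
It is nonempty exactly when $y\in r(P\cap B_1)$ and $w-y\in s(P\cap B_0)$. Hence $\varphi(\Lambda)$ is the intersection of $rP\cap(w-sP)$ with the box $rB_1\cap(w-sB_0)$, and is an integer polytope by \eqref{eq:class}.

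Take a vertex $y$ of $\varphi(\Lambda)$. As $y$ and $w-y$ are integer, both factors in \eqref{eq:product} have an integer vertex by induction. Together these form an integer vertex of the fibre, which is a vertex of $\Lambda$ by \eqref{eq:fibre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be a positive integer and let $w=k\pi(z)$ be an integer vector, where $z\in P$. Choose a small box $B$ containing $z$ and put $V:=P\cap B\cap\Z^n$. By Lemma~\ref{integer}, $\conv(V)=P\cap B$. Consider the polytope
\begin{equation}
\Gamma:=\Big\{\lambda\in\Rp^V\ \Big|\ \sum_{x\in V}\lambda(x)=k,\ \sum_{x\in V}\lambda(x)\,\pi(x)=w\Big\}.
\end{equation}
The map $\lambda\mapsto\sum_{x\in V}\lambda(x)\,x$ sends $\Gamma$ onto $kP\cap\big(kB\cap\pi^{-1}(w)\big)$. This image contains $kz$, so by Lemma~\ref{integer} it has an integer vertex $v$. The fibre over $v$ is $\Lambda(V,k,v)$. Hence, by Lemma~\ref{vertex} and \eqref{eq:fibre}, $\Gamma$ has an integer vertex $\lambda$.

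Since $\lambda$ is a vertex, the columns $\left(\begin{smallmatrix}1\\ \pi(x)\end{smallmatrix}\right)$ with $\lambda(x)>0$ are linearly independent: a dependence $\mu$ would give $\lambda\pm\varepsilon\mu\in\Gamma$ for small $\varepsilon>0$. So $w=\sum_x\lambda(x)\,\pi(x)$ is a decomposition into affinely independent integer points of $\pi(P)$, with integer weights summing to $k$.
\end{proof}

\section{Totally unimodular systems}
A matrix is \emph{totally unimodular} (TU) when all of its minors lie in $\{-1,0,1\}$. The theorem of Hoffman and Kruskal \cite{HK} says that $\{x\mid Ax\leq b\}$ is an integer polyhedron whenever $A$ is TU and $b$ is integer.

\begin{theorem}[\cite{GR}]\label{tu}
If $A$ is TU and $b$ is an integer vector, then $P:=\{x\mid Ax\leq b\}$ belongs to $\pset$. Hence $P$ and its coordinate projections have the ICP.
\end{theorem}

\begin{proof}
For positive integers $r,s$ and an integer vector $w$ we have
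\[
rP\cap(w-sP)=\{y\mid Ay\leq rb,\ -Ay\leq sb-Aw\}.
\]
Appending negated rows or signed unit rows to a TU matrix keeps it TU. So the intersection of this set with any box is integer, and Theorem~\ref{main} applies.
\end{proof}

\section{Matroids and polymatroids}
Cunningham \cite{Cunningham} asked how many distinct bases are needed to rewrite a sum of bases of a matroid on $n$ elements. De Pina and Soares \cite{dePina} obtained the bound $n+\rho-1$, where $\rho$ is the rank, and Gijswijt and Regts \cite{GRnote,GR} proved that $n$ bases suffice. We recall how this follows from Theorem~\ref{main}.

Let $E$ be a finite set, and write $x(U):=\sum_{e\in U}x(e)$ for $x\in\R^E$ and $U\subseteq E$. We call $f:2^E\to\Z$ \emph{submodular} if $f(U\cup W)+f(U\cap W)\leq f(U)+f(W)$ for all $U,W\subseteq E$, and \emph{supermodular} if the reverse inequalities hold. The extended polymatroid, the polymatroid and the base polytope of a submodular function $f$ are
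\begin{align*}
EP_f&:=\{x\in\R^E\mid x(U)\leq f(U)\text{ for all }U\subseteq E\},\\
P_f&:=\{x\in EP_f\mid x\geq 0\},\\
B_f&:=\{x\in EP_f\mid x(E)=f(E)\}.
\end{align*}
To verify \eqref{eq:class} we use the same classical result as \cite{GR}, a form of Edmonds' polymatroid intersection theorem \cite{Edmonds}.

\begin{theorem}[{see \cite[Chapter 46]{Schrijver}}]\label{intersection}
For submodular $f:2^E\to\Z$ and supermodular $g:2^E\to\Z$, the system $g(U)\leq y(U)\leq f(U)$ $(U\subseteq E)$ defines a box-integer polyhedron.
\end{theorem}

\begin{theorem}[\cite{GR}]\label{polymatroid}
For submodular $f:2^E\to\Z$, the polyhedra $EP_f$, $P_f$ and $B_f$ belong to $\pset$. Hence they and their coordinate projections have the ICP.
\end{theorem}

\begin{proof}
Let $r,s$ be positive integers and let $w\in\Z^E$. The polyhedron $R:=rEP_f\cap(w-sEP_f)$ is given by
\[
w(U)-sf(U)\leq y(U)\leq rf(U)\qquad(U\subseteq E).
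\]
The lower bound is supermodular in $U$ and the upper bound is submodular, so $R$ is box-integer by Theorem~\ref{intersection}.

Replacing $EP_f$ by $P_f$ intersects $R$ with the box $\{y\mid 0\leq y\leq w\}$. Replacing it by $B_f$ turns the two inequalities for $U=E$ into equations, which gives a (possibly empty) face of $R$. Both operations preserve box-integrality; for the second, note that a face of $R$ meets any box $B$ in a face of $R\cap B$. Thus \eqref{eq:class} holds in all three cases, and Theorem~\ref{main} applies.
\end{proof}

When $f$ is the rank function of a matroid on $n\geq1$ elements, the integer points of $B_f$ are the incidence vectors of its bases, and $\dim(B_f)\leq n-1$. So every sum of bases can be rewritten using at most $n$ distinct bases.

Gijswijt and Regts also ask whether the ICP holds for arborescence polytopes, and for common base polytopes of two strongly base orderable matroids. Our proof does not settle these questions. There the set in \eqref{eq:class} is an intersection of four base polytopes, which Theorem~\ref{intersection} does not cover.

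\begin{thebibliography}{99}
\bibitem{BL} S. Backman and G. Liu, A regular unimodular triangulation of the matroid base polytope, arXiv:2309.10229.

\bibitem{Bruns} W. Bruns, J. Gubeladze, M. Henk, A. Martin and R. Weismantel, A counterexample to an integer analogue of Carath\'eodory's theorem, \emph{J. Reine Angew. Math.} 510 (1999), 179--185.

\bibitem{CFS} W. Cook, J. Fonlupt and A. Schrijver, An integer analogue of Carath\'eodory's theorem, \emph{J. Combin. Theory Ser. B} 40 (1986), 63--70.

\bibitem{Cunningham} W.H. Cunningham, Testing membership in matroid polyhedra, \emph{J. Combin. Theory Ser. B} 36 (1984), 161--188.

\bibitem{Edmonds} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in: \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 1970, 69--87.

\bibitem{GRnote} D. Gijswijt and G. Regts, On the Carath\'eodory rank of polymatroid bases, arXiv:1003.1079.

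\bibitem{GR} D. Gijswijt and G. Regts, Polyhedra with the Integer Carath\'eodory Property, \emph{J. Combin. Theory Ser. B} 102 (2012), 62--70; arXiv:1004.4552.

\bibitem{HK} A.J. Hoffman and J.B. Kruskal, Integral boundary points of convex polyhedra, in: \emph{Linear Inequalities and Related Systems}, Princeton University Press, 1956, 223--246.

\bibitem{dePina} J.C. de Pina and J. Soares, Improved bound for the Carath\'eodory rank of the bases of a matroid, \emph{J. Combin. Theory Ser. B} 88 (2003), 323--327.

\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Sebo} A. Seb\H o, Hilbert bases, Carath\'eodory's theorem and combinatorial optimization, in: \emph{Integer Programming and Combinatorial Optimization}, University of Waterloo Press, 1990, 431--455.

\bibitem{Sturmfels} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, 1996.

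\bibitem{Vallee} M. Vall\'ee, Regular dyadic triangulations of delta-matroid polytopes, arXiv:2609.18331.
\end{thebibliography}

\end{document}
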